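\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Finite capacitors without exotic matter in Einstein--Maxwell theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The relativistic parallel-plate capacitor of Ng, Choo and Lim has infinite plates of negative energy density. We show that its interior, the Vesel\'y--\v{Z}ofka spacetime, also occurs between the plates of a finite capacitor whose matter obeys the null, weak, strong and dominant energy conditions. This holds at every field strength for which the interior is non-singular. The metric is smooth, and is exactly Schwarzschild outside a ball. More generally, every static electro-vacuum can be realised in this way near any compact arc of a field line. We also determine which voltages gravity allows. For conductors of any shape at positive potentials, the squares of the successive potential differences sum to less than the square of the Planck voltage. Concentric shells attain every set of voltages below this bound.
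\end{abstract}

\section{Introduction}\label{sec_intro}

The electric field in a capacitor gravitates, and so does the matter that holds the plates apart. In general relativity it is therefore not obvious which fields can be produced by plates made of ordinary matter. For concentric spheres, Bi\v{c}\'ak and G\"urlebeck \cite{BG} found capacitors obeying all the standard energy conditions. Plane-symmetric capacitor fields were discussed by Ivanov \cite{Ivanov}, and single finite discs of charged dust were constructed in \cite{GGO}.

Ng, Choo and Lim \cite{NCL} built a parallel-plate capacitor from the electric Vesel\'y--\v{Z}ofka (V\v{Z}) solution \cite{BSW,VZ},
\begin{equation}\label{VZ}
\begin{split}
 \dif s^2&=-\frac{\dif t^2}{1-\sigma^2x^2}+\dif x^2+(1-\sigma^2x^2)\left(\e^{2\arcsin\sigma x}\dif z^2+\e^{-2\arcsin\sigma x}\dif w^2\right),\\
 A&=-\frac{\sigma x}{\sqrt{1-\sigma^2x^2}}\,\dif t .
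\end{split}
\end{equation}
They placed infinite plates at $x=\pm a$, with $0<\sigma a<1$, and attached asymptotically Minkowski exteriors. The plates have negative energy density. The null energy condition holds on them for tangent null vectors, but fails for null vectors normal to them. We know of no later work that removes this defect.

Here we remove it by making the plates finite. By a \emph{regular capacitor} we mean a smooth static metric on $\mathbb{R}\times\mathbb{R}^3$ with positive lapse, together with a continuous potential $A=-\phi\,\dif t$, with the following properties.
\begin{enumerate}
\item[(i)] Space is a disjoint union $M_-\cup M_0\cup M_+$. The sets $M_\pm$ are closed and connected, their boundaries $\Sigma_\pm$ (the plates) are smooth and compact, and $M_-$ contains a neighbourhood of infinity.
\item[(ii)] The potential is constant on each of $M_\pm$. In the gap $M_0$ it is smooth up to the boundary and solves the source-free Maxwell equations. Thus all charge lies on the two plates.
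\item[(iii)] The matter stress tensor $T_{\mu\nu}=G_{\mu\nu}/8\pi-T^{\rm Maxwell}_{\mu\nu}$ obeys the dominant and strong energy conditions (DEC and SEC), and hence the weak and null conditions.
\item[(iv)] The metric is Schwarzschild outside a ball.
\end{enumerate}

\begin{theorem}\label{thm_VZ}
For all $\sigma,a>0$ with $\sigma a<1$, there are $L>0$ and a regular capacitor whose closed gap contains the region $|x|\le a$, $z^2+w^2\le L^2$ of the solution \eqref{VZ}, with the faces $x=\pm a$ lying in $\Sigma_\pm$. There is an absolute constant $\ell>0$ such that one can take $L=\ell/\sigma$ whenever $\sigma a\le\ell$.
\end{theorem}

Solutions are identified here up to gauge and a constant rescaling of $t$. The second assertion shows that the ratio $L/a$ can be made arbitrarily large. The first is a case of a result that needs no symmetry.

\begin{theorem}\label{thm_gen}
Let $\Gamma$ be a compact arc of a field line in a smooth, static, purely electric electro-vacuum, with non-zero field along $\Gamma$. Then $\Gamma$ has a neighbourhood whose part between the equipotentials through the two endpoints is contained in the closed gap of a regular capacitor. The two end faces lie in $\Sigma_\pm$.
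\end{theorem}

The proof inserts the given solution along a field line of a weakly charged capacitor. The idea of making a large change to a metric near a curve by logarithmic interpolation is that of the drawstrings of Kazaras and Xu \cite{KX}, which follow earlier work of Lee, Naber and Neumayer \cite{LNN}. Those constructions control scalar curvature up to a small loss. We have to control the whole spacetime Ricci tensor with no loss, reach an exact electro-vacuum, and preserve Gauss' law.

Sec.~\ref{sec_eom} sets up the equations and shows why the infinite model cannot be repaired. Theorems \ref{thm_VZ} and \ref{thm_gen} are proved in Sec.~\ref{sec_build}. Sec.~\ref{sec_volt} gives the voltage bound, and Sec.~\ref{sec_sph} shows with spherical capacitors that it is optimal. We use Gaussian units with $G=c=1$.

\section{Bulk equations and junction conditions}\label{sec_eom}

We describe a static configuration by a triple $(h,n,\phi)$, where
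\begin{equation}
 \dif s^2=-\e^{2n}\dif t^2+\e^{-2n}h,\qquad A=-\phi\,\dif t .
\end{equation}
The lapse is $N=\e^n$. Norms and differential operators refer to the three-metric $h$. The source-free Maxwell equations reduce to
\begin{equation}\label{Maxwell}
 \cL\phi\equiv\nabla\cdot(\e^{-2n}\nabla\phi)=0,\qquad\text{equivalently}\qquad \dif(\e^{-2n}{*\dif\phi})=0 .
\end{equation}
The non-zero components of the spacetime Ricci tensor are $R_{tt}=\e^{4n}\Delta n$ and $R_{ij}=\Ric(h)_{ij}-2n_in_j+(\Delta n)h_{ij}$. Subtracting the Maxwell stress leaves
\begin{subequations}\label{muP}
\begin{align}
 \mu&=\Delta n-\e^{-2n}|\dif\phi|^2,\\
 \cP&=\Ric(h)-2\,\dif n\otimes\dif n+2\e^{-2n}\dif\phi\otimes\dif\phi+\mu h .
\end{align}
\end{subequations}
Both vanish in an electro-vacuum. Let $\rho$ and $p_i$ be the density and principal pressures of the matter, and let $P_i$ be the eigenvalues of $\cP$. The Einstein equations read
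\begin{equation}
 \e^{2n}\mu=4\pi(\rho+p_1+p_2+p_3),\qquad \e^{2n}P_i=4\pi(\rho+p_i-p_j-p_k),
\end{equation}
where $\{i,j,k\}=\{1,2,3\}$. Hence $8\pi(\rho+p_i)=\e^{2n}(\mu+P_i)$ and $8\pi(\rho-p_i)=\e^{2n}(P_j+P_k)$. The DEC and SEC therefore both follow from
\begin{equation}\label{adm}
 \mu\ge0,\qquad \cP\ge0 .
\end{equation}
We call a triple \emph{admissible} if \eqref{adm} holds, and \emph{strictly admissible} if $\mu>0$ and $\cP>0$. On a compact set, strict admissibility survives $C^2$-small perturbations.

Our metric will be smooth across the plates, so they carry surface charge but no surface stress. By the Bianchi identity, the electric force on them is balanced by the jump in the normal stress of the matter.

We shall also use the following observation. If $\phi$ is replaced by a constant in some region while the metric is kept fixed, the former Maxwell stress is added to $T_{\mu\nu}$. A Maxwell stress tensor obeys the DEC and SEC, and both conditions are preserved under sums. So \emph{switching off the field at fixed metric preserves the DEC and SEC}.

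Let us see why the planar setting of \cite{NCL} must be abandoned. Consider a continuous, piecewise smooth metric
\[
 -N(x)^2\dif t^2+B(x)^2\dif x^2+q_{AB}(x)\,\dif y^A\dif y^B
\]
that agrees with \eqref{VZ} for $|x|\le a$. Put $r=(\det q)^{1/4}$, and let $\eta=\int_0^xNB\,\dif x$ be the affine parameter of the normal light rays. Under the null energy condition, Raychaudhuri's equation gives $\dif^2r/\dif\eta^2\le0$ where the metric is smooth. On a thin shell, the same condition applied to these rays says that the surface density is non-negative. By the junction conditions \cite{Israel} this density is $-N[\dif r/\dif\eta]/(4\pi r)$, where brackets denote the jump. So $r$ is concave in $\eta$.

Between the plates $r=\cos\sigma\eta$, which is strictly decreasing for $0<x\le a$. Thus $r$ cannot stay positive for all $\eta>0$, as an asymptotically Minkowski exterior would require. No choice of planar exterior satisfies the full null energy condition.

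\section{Construction of the capacitor}\label{sec_build}

Let $(h_0,n_0,\phi_0)$ be the electro-vacuum of Theorem \ref{thm_gen}, which we call the \emph{core}. Parametrise $\Gamma$ by $h_0$-arc length $\eta\in J=[\eta_-,\eta_+]$, with $0\in J$, and extend it slightly at both ends. Along it $\phi_0=\Phi(\eta)$, and we orient it so that $\Phi'>0$.

\subsection{A host with the same potential profile}

\begin{lemma}\label{lem_host}
There are smooth $(h_1,n_1)$ on $\mathbb{R}^3$, an open ball $\mathcal{B}$ and a continuous function $u$ with the following properties.
\begin{enumerate}
\item[(a)] The triple $(h_1,n_1,0)$ is admissible, strictly so on $\overline{\mathcal{B}}$, and is Schwarzschild outside a larger ball.
\item[(b)] The sets $M_+=\{u\ge\Phi(\eta_+)\}$ and $M_-=\{u\le\Phi(\eta_-)\}$ satisfy (i), with $\overline{M_0}\subset\mathcal{B}$. Near $\overline{M_0}$, the function $u$ is smooth and $\cL u=0$.
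\item[(c)] Some field line of $u$, parametrised by $h_1$-arc length $\eta$ in a neighbourhood of $J$, has $u=\Phi(\eta)$.
\end{enumerate}
In addition, any one prescribed number between $\Phi(\eta_-)$ and $\Phi(\eta_+)$ can be made a regular value of $u$.
\end{lemma}

\begin{proof}
\emph{The star.} Start from an Einstein cluster \cite{Einstein},
\[
 \dif s^2=-\e^{2n}\dif t^2+\frac{\dif r^2}{1-2m/r}+r^2\dif\Omega^2,\qquad n'=\frac{m}{r(r-2m)},\qquad n(\infty)=0 .
\]
Take $m(r)\le r/4$ smooth and non-decreasing, a positive multiple of $r^3$ near the closure of a central ball $\mathcal{B}$, and constant for large $r$. The density is $\rho=m'/(4\pi r^2)$. The radial pressure vanishes, and the tangential pressure is $\rho m/(2r-4m)\in[0,\rho/4]$. So (a) holds, and the metric is analytic in $\mathcal{B}$.

Let $(X,Y^1,Y^2)$ be normal coordinates of $h$ at the centre. Let $J'$ be a slightly larger compact interval with $J$ in its interior. After scaling up the star, the segment $J'\times\{0\}$ lies in $\mathcal{B}$. Fix a smooth cutoff $\vartheta$ that equals $1$ near $J\times\{0\}$ and has compact support in $\mathcal{B}\cap\{X\in\operatorname{int}J'\}$.

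\emph{A local potential.} Choose a polynomial $\Phi_*$ that is $C^3$-close to $\Phi$ on $J'$. The Cauchy--Kovalevskaya theorem gives a solution of $\cL u_*=0$ near the segment, with $u_*=\Phi_*(X)$ and $\partial u_*/\partial Y^2=0$ on $Y^2=0$. The segment is a field line of $u_*$. Choose a thin open ellipsoid $\mathcal{E}$ containing the segment, with closure inside $\mathcal{B}$ and inside the domain of $u_*$. Put $U=1+\sup_{\mathcal{E}}|u_*|$.

\emph{Two conductors.} Divide $\partial\mathcal{E}$ into small cells. Cover all but a small fraction of each cell by finitely many disjoint closed discs. Label the discs $+U$ or $-U$, so that on each cell the area average of the labels is close to that of $u_*$.

Thicken each disc outwards into a thin pad. Join the pads of equal sign by thin tubes in $\mathcal{B}\setminus\overline{\mathcal{E}}$, and join the negative pads to the complement of a ball slightly smaller than $\mathcal{B}$. In three dimensions the tubes can be chosen disjoint. After rounding edges we have disjoint, closed, connected sets $K_\pm$ with smooth boundaries, lying outside $\mathcal{E}$ and containing the discs of their sign.

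Let $u=\pm U$ on $K_\pm$, and solve the Dirichlet problem for $\cL u=0$ in the remaining bounded region. Then $|u|\le U$ by the maximum principle. As the cells, the uncovered fractions and the errors in the averages shrink, $u|_{\partial\mathcal{E}}\to u_*|_{\partial\mathcal{E}}$ weakly-$*$ in $L^\infty$. The Poisson formula for $\cL$ on $\mathcal{E}$ then gives $u\to u_*$ smoothly on compact subsets of $\mathcal{E}$.

Fix a close approximation. By Sard's theorem we may add an arbitrarily small constant to $u$ so that $\Phi(\eta_\pm)$ and the prescribed number are regular values. By the maximum principle, every component of $\{u>\Phi(\eta_+)\}$ meets $K_+$, and every component of $\{u<\Phi(\eta_-)\}$ meets $K_-$. So $M_\pm$ are connected, and (b) holds.

\emph{The exact profile.} The field line of $u$ through the centre is a graph $\gamma(X)=(X,Y(X))$ over $J'$, with $Y$ small in $C^3$. The function $\eta(X)=\Phi^{-1}(u(\gamma(X)))$ is $C^3$-close to $X$. Hence
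\[
 l(X)=\ln\frac{\eta'(X)}{|\gamma'(X)|_h}
\]
is as small as we wish in $C^2$, if we choose first $\Phi_*$ and then $u$ accurately enough. Set
\[
 h_1=\e^{2\vartheta l}h,\qquad n_1=n+\tfrac12\vartheta l .
\]
This change leaves $\e^{-2n}{*\dif u}$ and the field lines unaltered, so (b) persists. It makes $\eta$ the arc length near $J$, which is (c). The star and $\vartheta$ were fixed before the approximations, so (a) persists when $l$ is small enough.
\end{proof}

\subsection{Coordinates along a field line}

Suppose that $\cL u=0$, and that $u=\Phi(\eta)$ along a field line with arc length $\eta$. This is true of the host, and of the core with $u=\phi_0$. Extend $\eta$ off the line by $\eta=\Phi^{-1}(u)$.

The closed two-form $\e^{-2n}{*\dif u}$ annihilates $\nabla u$. Near the line it therefore equals $\dif z^1\wedge\dif z^2$, for functions $z^A$ that are constant on field lines and vanish on the given one. In these coordinates $h=\e^{2\alpha}\dif\eta^2+q_{AB}\dif z^A\dif z^B$.

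Put $y=\Lambda(\eta)z$, where $\det\Lambda=1$ and $\Lambda^T\Lambda$ is proportional to $q|_{z=0}$. Then $\Lambda\,\dif z=\dif y+\beta\,\dif\eta$ with $\beta=-\Lambda'\Lambda^{-1}y$, and
\begin{equation}\label{normal}
 h=\e^{2\alpha}\dif\eta^2+\e^{2\psi}(\e^{S})_{AB}\,\theta^A\theta^B,\qquad\theta^A=\dif y^A+\beta^A\dif\eta .
\end{equation}
Here $S$ is symmetric and trace-free, both $\alpha$ and $S$ vanish at $y=0$, and $\beta$ is linear in $y$ and divergence-free.

For any $n$ and any metric of the form \eqref{normal}, with arbitrary $\alpha,\psi,\beta$ and trace-free $S$,
\begin{equation}\label{omega}
 \e^{-2n}{*\dif\Phi(\eta)}=\e^{\omega}\,\theta^1\wedge\theta^2,\qquad\omega=2\psi-2n-\alpha+\ln\Phi' .
\end{equation}
This form is closed exactly when $\partial_\eta\e^\omega=\partial_A(\e^\omega\beta^A)$. Write $\nabla^\perp=(-\partial_2,\partial_1)$. Maxwell's equation for $\Phi(\eta)$ thus holds whenever
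\begin{equation}\label{gauss}
 \partial_\eta\omega=0\qquad\text{and}\qquad\beta=\e^{-\omega}\nabla^\perp H\ \text{ for some function }H .
\end{equation}
For the core (index $0$) and the host (index $1$), $\omega_i$ is constant and $\beta_i=\e^{-\omega_i}\nabla^\perp H_i$, where $H_i$ is a quadratic form in $y$ with $\eta$-dependent coefficients.

\subsection{Inserting the core}

Fix a smooth convex function $\Theta$ on $[0,1]$ that vanishes exactly on $[0,\e^{-3}]$ and has $\Theta(1)=1$. Put $f(\tau)=\Theta(\e^\tau)$ for $\tau\le0$. By convexity,
\begin{equation}\label{fprop}
 0\le f\le f'\le f'',\qquad f'^2\le f'(0)f'' .
\end{equation}
Fix also a smooth $\tilde f$ with values in $[0,1]$, equal to $0$ for $\tau\le-2$ and to $1$ for $\tau\ge-1$. Since $f'\ge f'(-2)>0$ on $[-2,0]$, the function $\tilde f$ and each of its derivatives are bounded by multiples of $f'$.

We make two rescalings of the core. First replace it by $(h_0,n_0+\ln\lambda,\lambda\phi_0)$. After rescaling $t$, this multiplies its spacetime metric by $\lambda^{-2}$ and $A$ by $\lambda^{-1}$, so it is still an electro-vacuum. Choose $\lambda>0$ so small that $(h_1,n_1,\lambda u)$ is strictly admissible near $\overline{M_0}$, and that the new $n_0$ satisfies
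\begin{equation}\label{Dcond}
 D\equiv n_1-n_0>1\qquad\text{on }J\times\{0\}.
\end{equation}
Next multiply the coordinates $y$ of the core by a small constant. This adds constants to $\psi_0$ and $\omega_0$ and preserves the form of all the data. We can thus arrange
\begin{equation}\label{Wcond}
 W\equiv\psi_0-\psi_1>4f'(0)D^2\qquad\text{on }J\times\{0\}.
\end{equation}
Identify the core and the host through $(\eta,y)$, on a compact neighbourhood of $J\times\{0\}$ where \eqref{Dcond} and \eqref{Wcond} hold. Both now have the potential $\phi=\lambda\Phi(\eta)$.

Let $\kappa(\eta)=0$ on $J$ and $\kappa(\eta)=\exp(-1/\operatorname{dist}(\eta,J))$ elsewhere. For $0<\epsilon\le1$ define
\begin{equation}
 s=\sqrt{|y|^2+\kappa^2},\qquad v=\ln s+\sqrt{s},\qquad\xi=f(\epsilon v),\qquad\chi=\tilde f(\epsilon v).
\end{equation}
We work on $\{s\le2s_0\}$, with $s_0\le1/8$ so that $v<0$. This set shrinks to $J\times\{0\}$ as $s_0\to0$. Keep $\phi=\lambda\Phi(\eta)$, and define new data in \eqref{normal} by
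\begin{equation}\label{interp}
\begin{split}
 (n,\psi,\alpha,S)&=(1-\xi)(n_0,\psi_0,\alpha_0,S_0)+\xi\,(n_1,\psi_1,\alpha_1,S_1),\\
 \beta&=\e^{-\omega}\nabla^\perp\big((1-\chi)H_0+\chi H_1\big).
\end{split}
\end{equation}
By \eqref{omega}, $\omega=(1-\xi)\omega_0+\xi\omega_1$. For $\eta\in J$ we have $s=|y|$, so \eqref{gauss} holds and Maxwell's equation is satisfied exactly in the gap. Near $s=0$ we have $\xi=\chi=0$, so the data are smooth and equal to the core.

\begin{lemma}\label{lem_glue}
If $s_0$ is small enough, the data \eqref{interp} are admissible on $\{s\le2s_0\}$ for all sufficiently small $\epsilon$.
\end{lemma}

\begin{proof}
Constants $C$, and those implicit in $O(\cdot)$, are independent of $\epsilon$ and $s_0$. We write $\partial$ for coordinate derivatives, and $\dif_y$ and $\Delta_y$ for the differential and flat Laplacian in $y$. Inequalities between tensors are meant as quadratic forms.

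\emph{Bounds on the cutoffs.} As a function of $(y,\kappa)\in\mathbb{R}^3$, $v$ has $j$th derivatives of size $O(s^{-j})$. Since $|\kappa'|\le C\kappa^{3/4}\le Cs^{3/4}$, we get
\begin{equation}\label{vbounds}
 |\partial^jv|\le Cs^{-j}\quad(j=1,2,3),\qquad|v_\eta|\le Cs^{-1/4},\qquad|\partial v_\eta|\le Cs^{-5/4}.
\end{equation}
Direct differentiation gives
\[
 \Delta_yv=\frac{2\kappa^2}{s^4}+s^{-3/2}\left(1-\frac{3|y|^2}{4s^2}\right)\ge\frac14s^{-3/2}.
\]
Put $\bar q=\e^{2\psi}|\dif y|^2$ and $\bar h=\dif\eta^2+\bar q$, and define
\begin{equation}\label{Idef}
 b=\epsilon f'(\epsilon v),\qquad I=\epsilon^2f''(\epsilon v)\,|\dif v|^2_{\bar h}+b\,\e^{-2\psi}\Delta_yv\ \ge\ C^{-1}b\,s^{-3/2}.
\end{equation}
Then $b$ is bounded, and
\begin{equation}\label{xibounds}
 |\partial\xi|\le\frac{Cb}{s},\qquad|\partial^2\xi|+|\partial\xi|^2\le C\Big(I+\frac{b}{s^2}\Big),\qquad|\partial^j\chi|\le\frac{Cb}{s^j}\quad(j=1,2,3).
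\end{equation}
We write $\simeq$ for equality up to $O(s^{1/4}I)$. By \eqref{Idef}, terms of size $bs^{-5/4}$, $b/s$ or $sI$ are $\simeq0$.

\emph{Reduction to $\bar h$.} At a given point, let a superscript $\circ$ denote a quantity computed from \eqref{interp} with $\xi$ and $\chi$ frozen at their values at that point. Let $\delta$ denote the true value minus the frozen one. Frozen quantities are smooth functions of $(\eta,y,\xi,\chi)$ on a compact set, so they are uniformly bounded.

Put $Z=(\alpha,S,\beta)$. Since $\alpha_i,S_i=O(|y|)$ and the $H_i$ are quadratic in $y$, the Leibniz rule and \eqref{xibounds} give
\begin{equation}\label{Zbounds}
 Z=O(s),\qquad\delta Z=O(bs),\qquad\delta(\partial Z)=O(b),\qquad\delta(\partial^2Z)=O(b/s+sI).
\end{equation}
The terms of \eqref{muP} containing $\dif\phi$ involve no derivatives of the metric, so they contribute $O(bs)$ to $\delta\mu$ and $\delta\cP$. Every other term is linear in second derivatives or quadratic in first derivatives of $(n,\psi,Z)$, with a coefficient smooth in $(\psi,Z)$. By \eqref{xibounds} and \eqref{Zbounds}, the terms containing a derivative of $Z$ contribute $O(b/s+sI)$. In the remaining terms, setting $Z=0$ in the coefficients changes their contribution by $O(s)\,O(I+b/s^2)+O(bs)$.

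All these errors are $\simeq0$. We may therefore compute $\delta\mu$ and $\delta\cP$ with $\bar h$ in place of $h$.

\emph{The leading terms.} For the metric $\bar h$,
\begin{align*}
 \Delta_{\bar h}n&=n_{\eta\eta}+2\psi_\eta n_\eta+\e^{-2\psi}\Delta_yn,\\
 \Ric(\bar h)&=-2(\psi_{\eta\eta}+\psi_\eta^2)\,\dif\eta^2-2\psi_{\eta A}\,\dif\eta\,\dif y^A-(\psi_{\eta\eta}+2\psi_\eta^2+\e^{-2\psi}\Delta_y\psi)\,\bar q .
\end{align*}
Substitute $n=n_0+D\xi$ and $\psi=\psi_0-W\xi$, with $\xi_i=bv_i$ and $\xi_{ij}=\epsilon^2f''v_iv_j+bv_{ij}$. Using \eqref{vbounds}, we find
\begin{subequations}\label{leading}
\begin{align}
 \delta\mu&\simeq DI,\\
 \delta\Ric&\simeq W\left[I\bar q+2\epsilon^2f''\left(v_\eta^2\,\dif\eta^2+v_\eta\,\dif\eta\,\dif_yv\right)\right],\label{leadRic}\\
 \delta(\dif n\otimes\dif n)&\simeq D^2b^2(\dif_yv)^2 .
\end{align}
\end{subequations}
Completing the square gives
\[
 2\left(v_\eta^2\,\dif\eta^2+v_\eta\,\dif\eta\,\dif_yv\right)\ge-\tfrac12(\dif_yv)^2\ge-\tfrac12|\dif v|_{\bar h}^2\,\bar q ,
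\]
so the bracket in \eqref{leadRic} is at least $\frac12I\bar q$. By \eqref{fprop}, $b^2(\dif_yv)^2\le f'(0)I\bar q$. Therefore
\[
 \delta\cP\ge DI\,\bar h+\left(\tfrac12W-2f'(0)D^2\right)I\,\bar q-Cs^{1/4}I\,\bar h .
\]
By \eqref{Dcond} and \eqref{Wcond}, we can fix $s_0$, independently of $\epsilon$, so that
\begin{equation}\label{gain}
 \mu\ge\mu^\circ+\tfrac12I,\qquad\cP\ge\cP^\circ+\tfrac12I\,\bar h\qquad\text{on }\{s\le2s_0\}.
\end{equation}

\emph{The frozen terms.} Since the core is an electro-vacuum, $\mu^\circ$ and $\cP^\circ$ vanish at $\xi=\chi=0$. Hence
\[
 |\mu^\circ|+|\cP^\circ|\le C(\xi+\chi)\le Cf'(\epsilon v)\le C\epsilon^{-1}s^{3/2}I .
\]
Where $s\le\epsilon$ this is at most $C\sqrt\epsilon\,I$, and \eqref{gain} gives admissibility for small $\epsilon$.

Where $\epsilon\le s\le2s_0$ we have $|\epsilon v|\le\epsilon\ln(1/\epsilon)$. So as $\epsilon\to0$, we have $\chi=1$ and $\xi\to1$ uniformly there. Then $\mu^\circ$ and $\cP^\circ$ tend uniformly to their values for the host, which are strictly positive. Again \eqref{gain} gives admissibility.
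\end{proof}

Physically, the terms \eqref{leading} describe a sheath around the vacuum region. It consists of dust together with matter under tension along the field line.

\begin{proof}[Proof of Theorem \ref{thm_gen}]
Fix $s_0$ as in Lemma \ref{lem_glue}. Let $\zeta(s)$ be a fixed smooth cutoff, equal to $1$ for $s\le s_0$ and to $0$ near $s=2s_0$. Replace $\xi$ by $1-\zeta(s)(1-\xi)$ in \eqref{interp}.

On $\{s_0\le s\le2s_0\}$ the resulting data converge smoothly to the host as $\epsilon\to0$, so they are admissible there for small $\epsilon$. Near $s=2s_0$ they equal the host, and we continue the metric by $(h_1,n_1)$. The new $\xi$ still depends only on $s$, so \eqref{gauss} holds for $\eta\in J$. Thus $\phi=\lambda u$ solves Maxwell's equation throughout $M_0$.

Now set $\phi=\lambda\Phi(\eta_\pm)$ on $M_\pm$. Inside $\{s\le2s_0\}$ this switches off the field at fixed metric, which preserves the DEC and SEC. On the rest of $M_\pm$ these conditions hold by Lemma \ref{lem_host}(a). We have obtained a regular capacitor that agrees with the rescaled core on $\{\eta\in J,\ \epsilon v\le-3\}$. Multiplying the whole spacetime metric by $\lambda^2$ and $A$ by $\lambda$ restores the original scale of the core.
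\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_VZ}]
The first assertion is Theorem \ref{thm_gen} for the field line $z=w=0$, $|x|\le a$, of \eqref{VZ}.

For the second, perform the construction once for $\sigma=1$ and $a=\frac12$, with $0$ as a regular value of $u$. Let $L_0$ be the radius obtained. By compactness of $\overline{M_0}$, all values near $0$ are regular. So there is $a_0>0$ such that, for every $0<a\le a_0$, the sets
\[
 M_\pm=\left\{\pm u\ge a/\sqrt{1-a^2}\right\}
\]
have smooth boundaries. They are connected, by the argument in Lemma \ref{lem_host}. Switching off the field in them gives a regular capacitor with half-gap $a$ and the same radius $L_0$. Finally rescale lengths by $1/\sigma$ and take $\ell=\min(a_0,L_0)$.
\end{proof}

\section{Electrical quantities and maximum voltage}\label{sec_volt}

In Theorem \ref{thm_VZ}, the flat faces carry charge $\pm\sigma/4\pi$ per unit coordinate area $\dif z\,\dif w$. Let $V$ be the potential difference when $t$ is normalised at infinity, and let $N_p$ be the lapse on these faces. From \eqref{VZ},
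\begin{equation}\label{Vlocal}
 V/N_p=2\sigma a .
\end{equation}
The ratio of the charge per area to this locally measured voltage is $1/(8\pi a)$, or $\epsilon_0/2a$ in SI units. So the capacitance per area found in \cite{NCL} is realised without exotic matter.

The voltage $V$ itself obeys a universal bound. A maximum voltage of the order of
\[
 V_{\rm P}=\frac{c^2}{\sqrt{4\pi\epsilon_0G}}\approx1.04\times10^{27}\ \text{Volt},
\]
which equals $1$ in our units, was proposed heuristically by Schiller \cite{Schiller}. We now give a sharp statement for any number of conductors. The proof uses the quadratic combination of $N$ and $\phi$ familiar from Weyl's solutions \cite{Weyl}. Related maximum principles are used in the uniqueness theory of charged black holes; see, for example, \cite{Chrusciel}.

\begin{theorem}\label{thm_volt}
Consider a static configuration on $\mathbb{R}\times\mathbb{R}^3$ with $N>0$, and with $N\to1$ and $\phi\to0$ at infinity. Let the fields be locally Lipschitz and piecewise smooth, so that thin shells are allowed, and let the matter obey the SEC. Suppose that all charge lies on finitely many conductors. Let $\phi_1<\dots<\phi_k$ be the positive values among their potentials, and put $\phi_0=0$ and $V_j=\phi_j-\phi_{j-1}$. Then
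\begin{equation}\label{bound}
 \sum_{j=1}^kV_j^2\ \le\ 1-\max_{\{\phi=\phi_k\}}N^2\ <\ 1 .
\end{equation}
Conversely, any positive numbers with $\sum_jV_j^2<1$ occur in such a configuration, with matter obeying both the DEC and SEC.
\end{theorem}

\begin{proof}[Proof of \eqref{bound}]
The SEC gives $\mu\ge0$ as a distribution, so
\[
 \cL N^2=2\Delta n\ge2N^{-2}|\dif\phi|^2 .
\]
In particular $N\le1$, by the maximum principle. Put $m_0=1$ and $m_j=\max_{\{\phi\ge\phi_j\}}N^2$ for $j\ge1$.

On the open set $\mathcal{G}=\{\phi>\phi_{j-1}\}$ define $d=\max(\phi_j-\phi,0)$. The part of $\mathcal{G}$ where $d>0$ contains no charge, so $\cL\phi=0$ there. Test this equation with $d$ times a function compactly supported in $\mathcal{G}$. The result is the weak identity
\[
 \cL(d^2)=2N^{-2}|\dif\phi|^2\,\mathbf{1}_{\{d>0\}}\qquad\text{in }\mathcal{G}.
\]
Hence $\cL(N^2-d^2)\ge0$ in $\mathcal{G}$. On $\partial\mathcal{G}$ we have $N^2-d^2\le m_{j-1}-V_j^2$. The set $\mathcal{G}$ can be unbounded only for $j=1$, and then $N^2-d^2\to1-V_1^2$ at infinity. By the weak maximum principle, $N^2-d^2\le m_{j-1}-V_j^2$ throughout $\mathcal{G}$.

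On $\{\phi\ge\phi_j\}$ we have $d=0$, so $m_j\le m_{j-1}-V_j^2$. Summing over $j$ proves \eqref{bound}.
\end{proof}

The converse is proved in Sec.~\ref{sec_sph}. The same statement holds for the negative potentials.

For a regular capacitor, choose the gauge $\phi=0$ on $M_-$. Then \eqref{bound} gives $|V|<V_{\rm P}$, whatever the shape of the plates. With $k$ conductors, the Cauchy--Schwarz inequality gives $\phi_k<\sqrt{k}\,V_{\rm P}$, and equal $V_j$ show that this constant is optimal. Thus there is a maximum voltage for each number of conductors, but none independent of that number.

Combining \eqref{Vlocal} with \eqref{bound} shows that any regular capacitor as in Theorem \ref{thm_VZ} satisfies
\begin{equation}
 N_p\le\frac{1}{\sqrt{1+4\sigma^2a^2}},\qquad V\le\frac{2\sigma a}{\sqrt{1+4\sigma^2a^2}} .
\end{equation}
The locally measured voltage can approach $2V_{\rm P}$, but the plates must then be strongly redshifted.

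\section{Spherical capacitors}\label{sec_sph}

We prove the converse in Theorem \ref{thm_volt} using concentric shells, as in \cite{BG}. Let $\epsilon>0$ be small, and place shells at the radii $R_j=\epsilon^{2j}$ for $j=0,\dots,k$. In the region immediately outside the $j$th shell take the Reissner--Nordstr\"om solution
\begin{equation}
\begin{split}
 \dif s^2&=-c_j^2F_j\,\dif t^2+F_j^{-1}\dif r^2+r^2\dif\Omega^2,\qquad\phi=\frac{c_jq_jR_j}{r}+\text{constant},\\
 F_j&=1-\frac{2(q_j^2+\epsilon)R_j}{r}+\frac{q_j^2R_j^2}{r^2}.
\end{split}
\end{equation}
We set $q_0=0$ and $c_0=1$, so that the exterior is Schwarzschild and the outer shell is at potential zero. The innermost region is flat, with $F_{k+1}=1$ and constant $\phi$. The other $c_j$ and the additive constants are fixed by continuity of $N$ and $\phi$.

Let $q_1,\dots,q_k$ range over a compact subset of $(0,1)$. Each $F_j$ increases for $r\ge R_j$, and
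\[
 F_j(R_j)=1-q_j^2-2\epsilon>0,\qquad R_jF_j'(R_j)=2\epsilon .
\]
So there are no horizons. On the inner side of the same shell, $F_{j+1}(R_j)=1+O(\epsilon^2)$ and $R_jF_{j+1}'(R_j)=O(\epsilon^2)$. The junction conditions \cite[Eq.~(11)]{BG} give the surface density and pressure, with all functions evaluated at $R_j$:
\begin{subequations}
\begin{align}
 4\pi R_j\rho_j&=\sqrt{F_{j+1}}-\sqrt{F_j}=1-\sqrt{1-q_j^2-2\epsilon}+O(\epsilon^2),\\
 4\pi R_j(\rho_j+2p_j)&=R_j\left(\sqrt{F_j}-\sqrt{F_{j+1}}\right)'=\frac{\epsilon}{\sqrt{1-q_j^2}}+O(\epsilon^2).
\end{align}
\end{subequations}
For small $\epsilon$, both $\rho_j$ and $\rho_j+2p_j$ are positive. As $\epsilon\to0$, the ratio $p_j/\rho_j$ tends to $0$ for $j=0$ and to $-\frac12$ for $j\ge1$. Every shell therefore obeys the DEC and SEC.

The potential difference across the $j$th gap is $N(R_{j-1})\,q_j\,(1+O(\epsilon^2))$, and
\[
 N(R_j)^2=N(R_{j-1})^2(1-q_j^2)+O(\epsilon),\qquad N(R_0)^2=1-2\epsilon .
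\]
These quantities depend continuously on $q_1,\dots,q_j$ and do not depend on the later charges. Given $V_j>0$ with $\sum_jV_j^2<1$, the intermediate value theorem lets us choose $q_1,\dots,q_k$ in turn so that the differences are exactly $V_j$. As $\epsilon\to0$,
\[
 q_j^2\to\frac{V_j^2}{1-\sum_{i<j}V_i^2}\in(0,1),
\]
so the $q_j$ do stay in a compact subset of $(0,1)$. This completes the proof of Theorem \ref{thm_volt}.

\section{Conclusion}\label{sec_conclusion}

The V\v{Z} field can be supported without negative energy once the plates are finite. For every $0<\sigma a<1$ it occurs exactly between two conductors in a smooth spacetime with Schwarzschild exterior, and all four standard energy conditions hold. The same is true of every static electro-vacuum near a compact arc of a field line. The energy conditions do restrict the voltages measured from infinity, and Theorem \ref{thm_volt} gives that restriction exactly for potentials of one sign.

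Two limitations should be noted. As in \cite{NCL}, the matter is specified through its stress tensor, and we claim no equation of state or stability. It includes a neutral, non-polarisable filling of the gap outside the V\v{Z} region. Also, we have not estimated $L$ or $\ell$. The ratio $L/a$ is unbounded as $\sigma a\to0$, but at strong fields our proof guarantees only a narrow vacuum region. The largest possible $L/a$ at a given $\sigma a$ remains open.

\end{document}
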